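\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remar}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemm}[defin]{Lemma}

\newcommand{\z}{\mathbb Z}
\newcommand{\na}{\mathbb N}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cP}{\mathcal P}

\numberwithin{equation}{section}

\begin{document}

\title{Decisive Bratteli--Vershik models by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downarowicz and Karpel proved that a homeomorphism of a compact metrizable zero-dimensional space has a decisive Bratteli--Vershik model exactly when the complement of the closure of the aperiodic points is empty or is a single periodic orbit. We give a short self-contained proof. The earlier proofs obtain their markers from Krieger's lemma or from minimal quasi-sections. Here the markers are given by one formula, and they work because $1+2+\dots+2^{k-1}<2^k$.
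\end{abstract}

\maketitle

\section{Introduction}

Herman, Putnam and Skau \cite{HPS} showed that a minimal homeomorphism of the Cantor set can be encoded by an ordered Bratteli diagram. Points become infinite paths, and the dynamics becomes the Vershik map, which sends a path to the next one in the order. Such Bratteli--Vershik models (BV-models) were later built for aperiodic Cantor systems by Medynets \cite{Med} and for all invertible zero-dimensional systems by Shimomura \cite{Sh1}.

The Vershik map is undefined at maximal paths. In the minimal case one can arrange that there is just one such path, and nothing is lost. In general there may be so many that the diagram no longer tells which homeomorphism it came from. Downarowicz and Karpel \cite{DKsurvey,DK} singled out the diagrams free of this defect. (The terminology is recalled in Section~\ref{prelim}.)

\begin{defin}
An ordered Bratteli diagram is \emph{decisive} if exactly one homeomorphism of its path space $X_B$ extends the Vershik map $T_V$. A system is \emph{Bratteli--Vershikizable} if it is conjugate to this homeomorphism for some decisive diagram.
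\end{defin}

Once an extension exists, its uniqueness depends only on the set $X_{\max}$ of maximal paths. The following is a form of the criterion in \cite[Proposition 1.2]{DK}; we prove it in the next section.

\begin{prop}\label{crit}
Suppose that $T_V$ extends to a homeomorphism of $X_B$. The diagram is decisive if and only if $\inte X_{\max}$ contains at most one point.
\end{prop}

The main theorem of \cite{DK}, stated below as Theorem~\ref{main}, characterizes the Bratteli--Vershikizable systems. Its substance is that every system with dense aperiodic points has a BV-model in which $X_{\max}$ is nowhere dense. We know of two earlier proofs.

The original one applies Krieger's Marker Lemma at every scale of an array representation. The markers are then shifted, filled in and aligned between rows, and the diagram is assembled from overlapping trapezoids.

The second and shorter one is due to Shimomura \cite{Sh2}; see also \cite{Sh3}. It uses quasi-sections, a class of closed sets going back to Poon \cite{Poon}. One identifies them as the closed sets that meet every minimal subsystem, takes a quasi-section minimal under inclusion, and shows by contradiction, in two cases, that its interior is empty. (Alternatively, one embeds the space in the line, takes the set of infima of orbits, and shows that it remains a quasi-section when its interior is removed.) An induction following Putnam \cite{Put} then produces Kakutani--Rokhlin partitions whose bases shrink to this set.

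The goal of this paper is to replace these constructions by a count. Around the $i$th term of a dense sequence of aperiodic points take a clopen set $U_i$ which no trajectory visits twice in $2^i$ consecutive moments, and put
$$
F_k=X\setminus(U_1\cup\dots\cup U_k).
$$
These sets are clopen and nested, and their intersection is nowhere dense. The removed sets occupy at most $2^k-1$ out of any $2^k$ consecutive moments, so $F_k$ is visited with bounded gaps. That is the entire construction of markers. It involves no marker lemma, no minimal subsystems, no extremal set and no inductive choice. The words read between consecutive visits to $F_k$ form level $k$ of the diagram.

The ingredients have the following origins. Sparse neighborhoods of a dense sequence of aperiodic points, with a summability condition, appear in the proof of \cite[Lemma 2.7]{DK}. There they yield a nowhere dense set meeting every periodic orbit, which motivates the theorem but is not used to build the model. Our observation is that the same count, applied to finite pieces of \emph{all} trajectories, already supplies the markers. The passage from markers to a diagram is the tower construction of \cite{HPS}, written in terms of words, like the return words of \cite{DHS} and the rectangles of \cite{DK}. The necessity part follows the category argument of \cite{DK}. We prove all of this in full. The only results we quote are the theorems of Baire and Brouwer, and they are needed only for necessity.

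\section{Preliminaries}\label{prelim}

A \emph{zero-dimensional system} $(X,T)$ consists of a nonempty compact metrizable zero-dimensional space and a homeomorphism of it. We write $X'$ for the closure of the set of aperiodic points; this set is $T$-invariant.

We use the conventions of \cite{DK}. A \emph{Bratteli diagram} $B$ has finite sets of vertices $V_0=\{v_0\},V_1,V_2,\dots$ and finite sets of edges $E_1,E_2,\dots$. An edge $e\in E_k$ has a source $s(e)\in V_k$ and a target $t(e)\in V_{k-1}$. All vertices occur as targets, and all except $v_0$ occur as sources. The \emph{path space} is the compact zero-dimensional space
$$
X_B=\Bigl\{(e_k)_{k\ge1}\in\prod_k E_k:\ t(e_{k+1})=s(e_k)\text{ for all }k\Bigr\}.
$$

The diagram is \emph{ordered} if, for each vertex, the edges with that source are linearly ordered. For two distinct paths $p=(e_k)$ and $p'=(e'_k)$ which differ in finitely many places, we write $p<p'$ if $e_k<e'_k$ at the last such place. This is a strict partial order on $X_B$. A path is \emph{maximal} when all its edges are maximal, so the set $X_{\max}$ of maximal paths is closed.

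The \emph{Vershik map} $T_V$ sends a path $p=(e_i)\notin X_{\max}$ to its successor, which is found as follows. Let $e_k$ be the first non-maximal edge. Keep $e_i$ for $i>k$, replace $e_k$ by the next edge with the same source, and replace $e_{k-1},\dots,e_1$ by the unique minimal edges that make the result a path. In particular, $p<T_Vp$.

Recall Brouwer's theorem: a nonempty compact metrizable zero-dimensional space without isolated points is homeomorphic to $\{0,1\}^{\na}$ \cite[Theorem 7.4]{Kec}.

\begin{proof}[Proof of Proposition \ref{crit}]
Let $S$ be a homeomorphism extending $T_V$, and let $W=\inte X_{\max}$. Any other such homeomorphism agrees with $S$ on the closure of $X_B\setminus X_{\max}$, that is, outside $W$. Two bijections cannot differ at exactly one point, so $S$ is unique if $|W|\le1$.

Suppose that $|W|\ge2$. It is enough to find a homeomorphism $\varphi\ne\mathrm{id}$ of $X_B$ which is the identity outside $W$, because then $S\circ\varphi$ is a second extension. If $W$ has two isolated points, let $\varphi$ exchange them. Otherwise $W$ contains a nonempty clopen subset of $X_B$ without isolated points. Identify that subset with $\{0,1\}^{\na}$, and let $\varphi$ flip the first coordinate there and fix all other points.
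\end{proof}

\section{Formulation of the main result}

We shall prove the following theorem, which is \cite[Theorem 3.1]{DK}.

\begin{thm}[Downarowicz--Karpel]\label{main}
A zero-dimensional system $(X,T)$ is Bratteli--Vershikizable if and only if $X\setminus X'$ is empty or is a single periodic orbit.
\end{thm}

The next section provides the markers, and Section~\ref{proof} contains the rest of the proof.

\section{Systems of markers}

Call a set $U$ \emph{$n$-separated} if $U,TU,\dots,T^{n-1}U$ are pairwise disjoint. A trajectory visits such a set at most once in any $n$ consecutive moments. By continuity, an aperiodic point has an $n$-separated clopen neighborhood for every $n$.

\begin{lemm}\label{markers}
Suppose that $X\setminus X'$ is empty or is a single periodic orbit. Then there are clopen sets $X=F_0\supset F_1\supset F_2\supset\cdots$ and positive integers $L_k$ such that
\begin{enumerate}[(1)]
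\item every trajectory visits $F_k$ in any $L_k$ consecutive moments,
\item the interior of $F_\infty=\bigcap_kF_k$ contains at most one point.
\end{enumerate}
\end{lemm}

\begin{proof}
First let $X'=X$. Take a dense sequence $x_1,x_2,\dots$ of aperiodic points (repetitions are allowed) and $2^i$-separated clopen sets $U_i\ni x_i$. Put
\begin{equation}\label{formula}
F_k=X\setminus(U_1\cup\dots\cup U_k).
\end{equation}
In $2^k$ consecutive moments a trajectory visits $U_i$, for $i\le k$, at most $2^{k-i}$ times. Since $\sum_{i=1}^k2^{k-i}=2^k-1$, at one of these moments it is in $F_k$. Thus (1) holds with $L_k=2^k$. The set $F_\infty$ misses the dense set $\bigcup_iU_i$, so its interior is empty.

If $X\setminus X'$ is the orbit of a periodic point $z$, then both this orbit and $X'$ are clopen and invariant. Construct the sets $F_k$, $k\ge1$, in $X'$ as above (take them empty if $X'$ is empty), and add $z$ to each. Then (1) holds with $L_k=\max\{2^k,|X\setminus X'|\}$, and $\inte F_\infty=\{z\}$.
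\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} We may assume that $X$ is the path space of a decisive diagram and that $T$ extends $T_V$. The boundary $\partial X_{\max}$ of the closed set $X_{\max}$ is nowhere dense. By Baire's theorem, the invariant set
$$
Y=X\setminus\bigcup_{n\in\z}T^n(\partial X_{\max})
$$
is dense. Every periodic orbit meets $X_{\max}$, since otherwise we would have $x<Tx<\dots<T^nx=x$. Hence every periodic orbit in $Y$ meets $\inte X_{\max}$, which has at most one point by Proposition~\ref{crit}. So the set $O$ of periodic points in $Y$ is empty or is one orbit. Now $X=\overline Y\subset X'\cup O$. Being an invariant subset of $O$, the set $X\setminus X'$ is empty or equal to $O$.

\medskip
\emph{Sufficiency.} Take the sets $F_k$ from Lemma~\ref{markers}, and clopen sets $C_1,C_2,\dots$ separating the points of $X$. Let $\cP_k$ be the partition generated by $C_1,\dots,C_k$ and $F_1,\dots,F_k$, with $\cP_0=\{X\}$. Write $\cP_k(x)$ for the cell containing $x$.

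Given $x\in X$ and $k\ge0$, cut $\z$ between $n$ and $n+1$ whenever $T^nx\in F_k$. We call the pieces the \emph{$k$-intervals} of $x$. Their lengths are at most $L_k$, and the $0$-intervals are singletons. For $k\ge1$, each $k$-interval is a union of consecutive $(k-1)$-intervals, called its \emph{parts}. The \emph{name} of a $k$-interval $[a,b]$ of $x$ is the word
$$
\cP_k(T^ax)\,\cP_k(T^{a+1}x)\cdots\cP_k(T^bx).
$$
It determines the division into parts and the names of the parts, because $\cP_k$ refines both $\cP_{k-1}$ and $\{F_{k-1},X\setminus F_{k-1}\}$.

Let $V_k$ be the finite set of names of all $k$-intervals of all points, the sets $V_k$ being regarded as disjoint. Note that $V_0$ is a singleton. If the parts of $v\in V_k$ have names $w_1,\dots,w_q$, from left to right, draw edges $(v,1)<\dots<(v,q)$ with source $v$ and respective targets $w_1,\dots,w_q$. Every vertex is a target, since every $(k-1)$-interval is a part of a $k$-interval. We have defined an ordered Bratteli diagram $B$.

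Let $I_k(x)$ be the $k$-interval of $x$ containing $0$. For $k\ge1$ put $e_k(x)=(v,j)$, where $v$ is the name of $I_k(x)$ and $I_{k-1}(x)$ is its $j$th part. Then $\pi(x)=(e_k(x))_{k\ge1}$ is a path. We check that $\pi\colon X\to X_B$ is a homeomorphism.

\begin{itemize}
\item It is continuous, because $e_k(x)$ depends only on the cells $\cP_k(T^nx)$ with $|n|\le L_k$.

\item It is injective. The edge $e_i(x)$ gives the position of $I_{i-1}(x)$ inside $I_i(x)$, so $e_1(x),\dots,e_k(x)$ give the position of $0$ inside $I_k(x)$. The letter of the word $s(e_k(x))$ at that position is $\cP_k(x)$, and these cells determine $x$.

\item It is surjective. Given $(e_i)\in X_B$ and $k\ge1$, take a $k$-interval of some point $y$ with name $s(e_k)$. The edge $e_k$ selects a part of it, whose name is $t(e_k)$. The edge $e_{k-1}$ selects a part of that part, and so on down to a singleton $\{n\}$. Then $\pi(T^ny)$ begins with $e_1,\dots,e_k$. So the compact set $\pi(X)$ is dense in $X_B$.
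\end{itemize}

It remains to compare $T$ with $T_V$. If $x\in F_\infty$, then $0$ is the right end of every $I_k(x)$, so $\pi(x)$ is maximal. Otherwise let $k\ge1$ be the least index with $x\notin F_k$. There is a cut between $0$ and $1$ at the levels below $k$ and at no other level. The path $\pi(Tx)$ is read from the intervals of $x$ containing $1$ in the same way as $\pi(x)$ is read from those containing $0$. Therefore:
\begin{itemize}
\item for $1\le i<k$, the number $0$ ends an $i$-interval and $1$ begins one, so $e_i(x)$ is maximal and $e_i(Tx)$ is minimal;
\item $0$ and $1$ lie in consecutive parts of one $k$-interval, so $e_k(Tx)$ is the next edge after $e_k(x)$;
\item for $i>k$, they lie in the same $(i-1)$-interval, so $e_i(Tx)=e_i(x)$.
\end{itemize}
This says precisely that $\pi(x)$ is not maximal and $T_V\pi(x)=\pi(Tx)$.

Thus $\pi T\pi^{-1}$ is a homeomorphism extending $T_V$, and $X_{\max}=\pi(F_\infty)$. By Lemma~\ref{markers}(2) and Proposition~\ref{crit}, the diagram is decisive.
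\end{proof}

\begin{remar}
The construction makes $X_{\max}$ small only in the sense of category. Suppose that $X'=X$, fix $m\ge1$, and choose $U_i$ to be $2^{i+m}$-separated. The proof is unaffected, and every invariant probability measure $\mu$ satisfies
$$
\mu(X\setminus F_\infty)\le\sum_{i\ge1}2^{-i-m}=2^{-m}.
$$
So the Vershik map may determine $T$ although its domain has small measure for all invariant measures at once. In particular, our argument does not give the additional properties of the refined models in \cite{Sh2}, where each orbit contains at most one minimal path. Theorem~\ref{main} does not require them.
\end{remar}

\section{A decisive Bratteli--Vershik model for the full shift}

The proof of Lemma~\ref{markers} uses only that the clopen sets $U_i$ are $2^i$-separated and have dense union. For the shift on $\{0,1\}^\z$ such sets can be written down. List all binary words of odd length as $w_1,w_2,\dots$, let $2l_i+1$ be the length of $w_i$, and put
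$$
U_i=\bigl\{x:\ x[-l_i,\,l_i+2^i]=w_i\,1\,0^{2^i-1}\bigr\}.
$$
If both $x$ and $T^dx$ belonged to $U_i$ with $0<d<2^i$, the symbol $x_{l_i+1+d}$ would be both $0$ and $1$. Hence $U_i$ is $2^i$-separated. The union of these sets meets every centered cylinder, so it is dense. Formula \eqref{formula} and Section~\ref{proof} now give a decisive diagram for the full shift. Its vertices at level $k$ are words of length at most $2^k$, and its maximal paths correspond to the sequences lying in none of the cylinders $U_i$.

\end{document}
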